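\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[section]{algorithm}
\usepackage[noend]{algorithmic}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Deterministic Sweeps\\ over Indecisive and Uncertain Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{indecisive} point is drawn from a finite list of locations, independently of the other points. Random sampling approximates the distribution of any statistic of such points. We show that randomness is unnecessary whenever the statistic can be computed by a constant number of small-memory passes over the points \emph{in sorted order}. We obtain:
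(1) a deterministic algorithm, polynomial in the input size and $1/\eps$, that finds the acceptance probability of any such computation within $\eps$, with no bound on the number of locations per point;
(2) deterministic fully polynomial approximations of the distribution of the area of the convex hull of planar indecisive or Gaussian points, and of the perimeter for indecisive points; and
(3) the same guarantee for the diameter in any metric space and for small-memory algorithms on randomly ordered input.
\end{abstract}

\section{Introduction}

Geometric summaries are often computed from positions that are known only through an error model. The home range of a tracked animal, for example, is commonly reported as the area of the convex hull of its recorded positions. If each record is a distribution over positions, then the area is a random variable, and the proper answer is its distribution.

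This distribution is easy to estimate by sampling. Whether it can be computed efficiently \emph{without} sampling is a concrete instance of the derandomization question. J{\o}rgensen, L\"offler and Phillips~\cite{JLP} answered it for LP-type problems, and exhibited two basic measures beyond their method: the diameter and the convex hull. This paper gives a general deterministic algorithm that covers both.

\subsection{The Input: Models of Uncertainty}

We use the terms of \cite{JLP}. The points are always independent.
\begin{itemize}
\item A \emph{stochastic point} has one location and is present with a given probability. This is also called the unipoint or existential model.
\item An \emph{indecisive point} takes one of $k$ locations with given probabilities. This is the multipoint or locational model. A dummy location meaning ``absent'' makes stochastic points a special case.
\item An \emph{uncertain point} has a general distribution, such as a Gaussian. Discretizing it makes $k$ grow polynomially with the number of points and the accuracy, so it is important not to treat $k$ as a constant.
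\end{itemize}
For stochastic points, a sweep meets independent events, and its behavior can be computed by dynamic programming. For indecisive points this fails, because the sweep would have to remember which points it has already passed. Suppose that $n$ points choose among $n$ positions on a line, and that the sweep only checks that every position is occupied. Its acceptance probability is already a permanent, which is \#P-hard to compute~\cite{Val}.

\subsection{The Output: Distributions of Statistics}

We want an \emph{$\eps$-quantization}: a short list of values whose distribution function is everywhere within $\eps$ of that of the statistic. Randomly, $O(1/\eps^2)$ samples suffice with constant probability~\cite{JLP}. The same paper computes the distribution exactly for LP-type problems of constant dimension. It also shows that the diameter is \#P-hard, and that a convex hull measure may take $k^n$ values.

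Later work computed the expected area and perimeter of the hull~\cite{LFLZZ} and the probability that the hull contains a query point~\cite{AHSYZ}. These quantities can be evaluated one hull edge at a time. For the expected diameter there is a randomized approximation scheme~\cite{HL} and, for stochastic points, a deterministic $1.633$-approximation~\cite{XLJ}.

The closest result to ours is by P\'erez-Lantero~\cite{PL}. For stochastic points he shows that the distribution functions of hull area and perimeter are \#P-hard to evaluate. He also computes, in $O(n^6/\alpha)$ time, a number between $\Pr[\mathrm{area}\ge r]$ and $\Pr[\mathrm{area}\ge(1-\alpha)r]$, and likewise for the perimeter. He remarks that his arguments do not seem to work in the multipoint model. We know of no earlier deterministic polynomial-time $\eps$-quantization of the hull area in that model.

\subsection{Contributions}

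We model a sweep as a \emph{scan}: a branching program that asks, in a fixed order, whether locations are occupied. Theorem~\ref{thm:main} approximates its acceptance probability in deterministic polynomial time, provided each \emph{location} is asked about a constant number of times. Each \emph{point} may be asked about polynomially often. For comparison, the pseudorandom generator of Gurjar and Volk~\cite{GV} requires a constant number of reads per variable and yields subexponential time.

Theorem~\ref{thm:quant} turns this into $\eps$-quantizations. They cover the area and the number of edges of the planar convex hull, with no error in the value. They cover the perimeter with a relative error $\alpha$ in the value, at a cost polynomial in $\log(1/\alpha)$. They also cover the diameter, and joint distributions of these measures. The width and the smallest enclosing rectangles take polynomial time when the location probabilities are bounded below, as for $k$ equally likely locations with $k$ fixed. Section~\ref{sec:uncertain} treats Gaussian points and random permutations.

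\paragraph{Techniques.}
As the sweep advances, we replace all the locations of a point that lie behind it by one \emph{proxy}, updated as in weighted reservoir sampling~\cite{Chao}. After this replacement, the part of the scan already executed reads each point only a constant number of times. We keep a short list of proxies and thin it greedily in an $L^2$ norm. The inner products needed for the thinning are values of simpler scans, so they can be estimated recursively.

The greedy step is due to Maurey, Jones and Barron~\cite{Pis,Jon,Bar}. Yin and Zhang~\cite{YZ} recently used it for deterministic counting in spin systems, with inner products computed by dynamic programming. Simplifying a function by repeated Cauchy--Schwarz is familiar from communication complexity and pseudorandomness~\cite{BNS,Vio}. The step that is new here is the use of proxies, which removes the dependence of the exponent on $k$.

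\section{Preliminaries}

\subsection{Problem Statement}

The input is a set $\cP=\{P_1,\dots,P_n\}$, where each $P_i$ is a finite set of \emph{locations}. Locations are labelled, so the $P_i$ are disjoint even if positions coincide. Let $V=\bigcup_iP_i$ and $N=|V|$. Each $v\in V$ has a positive rational weight $w(v)$. We write $w(S)=\sum_{v\in S}w(v)$ and assume $w(P_i)=1$. The random \emph{support} $Q$ contains one location of each $P_i$, chosen independently according to $w$. Coordinates are rational, and geometric statistics ignore dummy locations.

\emph{Polynomial time} means deterministic time polynomial in $1/\eps$ and the bit length of the input. To \emph{estimate} a number is to compute it with additive error at most $\eps\in(0,1)$. An \emph{$\eps$-quantization} of $f$ is a multiset of values such that, for every $r$, the fraction of them that are at most $r$ is within $\eps$ of $\Pr[f(Q)\le r]$.

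\paragraph{Scans.}
A \emph{scan} $A$ of length $T$ and width $W$ is a sequence of $T$ steps. Step $t$ either \emph{reads} a location $v_t$ and has two rational matrices $M_t(0)$ and $M_t(1)$, or is \emph{idle} and has a single matrix $M_t(0)=M_t(1)$. The matrices have at most $W$ rows and columns, the first has one row, and the last has one column. The value of the scan is
\[
A(Q)=M_1(b_1)M_2(b_2)\cdots M_T(b_T),\qquad b_t=\one[v_t\in Q].
\]
We require that every product of consecutive matrices, for every choice of bits, has all entries in $[-1,1]$. A \emph{$\rho$-scan} reads each location at most $\rho$ times. The product of the values of two scans is computed by their concatenation.

For example, consider a deterministic or randomized algorithm with $W$ memory states that makes $\rho$ passes over $Q$, each in an order fixed in advance on $V$. Its acceptance probability is the value of a $\rho$-scan, in which $M_t(1)$ is the transition matrix for $v_t$ and $M_t(0)$ is the identity.

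A scan with $0/1$ matrices is called \emph{unambiguous}. It is a layered graph with edges labelled by bits, in which each bit sequence labels at most one source-to-sink path, its \emph{run}. Conversely, any such graph is a scan once the nodes on no source-to-sink path are deleted. Thus a scan may guess, as long as at most one sequence of guesses survives.

\paragraph{Statistics.}
A \emph{$\rho$-scan statistic} is given by an unambiguous $\rho$-scan that has a run on every support, together with an integer cost, written in binary, for each edge. Its value is the total cost of the run. A \emph{$\beta$-wise statistic} has the form $\max\{g(S):S\subseteq Q,\ |S|\le\beta\}$, for a given table $g$ whose entries can be compared in polynomial time.

\subsection{Approximation Schemes: Greedy Averages}

We need the Maurey--Jones--Barron argument in a form that tolerates inexact inner products.

\begin{lemma}\label{lem:greedy}
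Let $h_1,\dots,h_q$ be vectors of norm at most $1$ in a real inner product space, let $\lambda$ be a probability vector, and let $\bar h=\sum_a\lambda_ah_a$. Suppose we are given $\lambda$ and all $\langle h_a,h_b\rangle$ within $\eta=\delta^2/16$. Then, in time polynomial in the input size and $1/\delta$, we can find $M=\lceil 8/\delta^2\rceil$ indices $a_1,\dots,a_M$ with $\|\frac1M\sum_lh_{a_l}-\bar h\|\le\delta$.
\end{lemma}
\begin{proof}
Put $g_a=h_a-\bar h$. Then $\|g_a\|\le2$, and we know each $\langle g_a,g_b\rangle$ within $4\eta$. Suppose $a_1,\dots,a_j$ are chosen, and let $s_j=\sum_{l\le j}g_{a_l}$. We know each $\langle s_j,g_a\rangle$ within $4\eta j$, and we let $a_{j+1}$ minimize this approximate value. Since $\sum_a\lambda_ag_a=0$, some $a$ has $\langle s_j,g_a\rangle\le0$. Hence $\langle s_j,g_{a_{j+1}}\rangle\le8\eta j$, and
\[
\|s_{j+1}\|^2\le\|s_j\|^2+16\eta j+4.
\]
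Summing gives $\|s_M/M\|^2\le8\eta+4/M\le\delta^2$.
\end{proof}

\section{Deterministic Algorithm for Scans}

Our main result allows a scan to be combined with a list of small forbidden sets. We say that $Q$ \emph{avoids} a family $\cD$ if no member of $\cD$ is a subset of $Q$.

\begin{theorem}\label{thm:main}
Fix $\rho$ and $\beta$. Given $\cP$, a $\rho$-scan $A$, and a family $\cD$ of sets of at most $\beta$ locations, we can estimate
\[
\E\big[A(Q)\cdot\one[Q\text{ avoids }\cD]\big]
\]
in polynomial time. The degree of the polynomial is $2^{O(\rho^2+\beta)}$, regardless of the number of locations per point.
\end{theorem}

We first describe one subroutine, and then apply it in three ways.

\subsection{Merging Locations}

Let $C\subseteq V$. A \emph{proxy} for $C$ is a tuple $x$ that selects one location $x_i\in P_i\cap C$ for each $P_i$ that meets $C$. Let $Q[x]$ be the support obtained from $Q$ by moving every point that lies in $C$ to its location $x_i$. Then $Q[x]\setminus C=Q\setminus C$.

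The support $Q[x]$ does not depend on \emph{which} location of $P_i\cap C$ is occupied in $Q$. So we may regard it as a function on the \emph{merged} point set, in which each nonempty $P_i\cap C$ is replaced by one location $*_i$ of weight $w(P_i\cap C)$.

\begin{lemma}\label{lem:square}
Let $G$ be a scan of width $W$, and let $x,y$ be proxies for $C$. Then $G(Q[x])\,G(Q[y])$ is the value of a scan on the merged point set, of the same length and of width at most $W^2$, such that:
\begin{itemize}
\item each location outside $C$ is read as often as in $G$;
\item $*_i$ is read at most as often as $G$ reads $x_i$ and $y_i$ together, and is not read at all if $P_i\subseteq C$.
\end{itemize}
The same holds for $G(Q[x])$ alone, counting only the reads of $x_i$.
\end{lemma}
\begin{proof}
Run the two copies in parallel. An idle step, or a step that reads $v\notin C$, gets the matrices $M_t(b)\otimes M_t(b)$. A step that reads $v\in P_i\cap C$ now reads $*_i$, and gets
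\[
M_t\big(b\cdot\one[v=x_i]\big)\otimes M_t\big(b\cdot\one[v=y_i]\big).
\]
If $v\notin\{x_i,y_i\}$, this matrix does not depend on $b$, so the step is idle. If $P_i\subseteq C$, then $*_i$ is always occupied, and we make the step idle by fixing $b=1$. A product of consecutive new matrices is a Kronecker product of two such products for $G$, so its entries lie in $[-1,1]$. For $G(Q[x])$ alone, omit the second factor.
\end{proof}

\paragraph{Updating a proxy.}
Let $C\subset C'$ with $C'\setminus C\subseteq P_i$, and let $x$ be a proxy for $C$. Its \emph{update} is the following random proxy $x'$ for $C'$, independent of $Q$. It agrees with $x$ outside coordinate $i$, and
\[
x'_i=\begin{cases}
x_i&\text{with probability } w(P_i\cap C)/w(P_i\cap C'),\\
v&\text{with probability } w(v)/w(P_i\cap C'),\quad\text{for each } v\in C'\setminus C.
\end{cases}
\]
The first case is absent if $P_i\cap C=\emptyset$. The key property is that
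\begin{equation}\label{eq:law}
Q[x']\text{ and }Q[x]\text{ have the same distribution.}
\end{equation}
Indeed, in both supports the points are independent, and all points other than the $i$th have the same distributions. In both, the $i$th point is at $x_i$ with probability $w(P_i\cap C)$, and at each $v\in P_i\setminus C$ with probability $w(v)$.

\paragraph{The sweep.}
Repeated updates would produce exponentially many proxies. Algorithm~\ref{alg:sweep} thins them after each update. It needs the following structure.

Let $F$ be a function on supports. A \emph{sweep of $F$} is a strictly increasing chain $\emptyset=C_0\subset C_1\subset\dots\subset C_m\subseteq V$, with each $C_j\setminus C_{j-1}$ inside one $P_i$, together with decompositions
\[
F(Q)=\sum_{s=1}^WG_{j,s}(Q)\,H_{j,s}(Q)\qquad(1\le j\le m).
\]
Here $G_{j,s}$ and $H_{j,s}$ take values in $[-1,1]$, and $H_{j,s}(Q)$ depends only on $Q\setminus C_j$. The \emph{correlations} of the sweep are the numbers
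\[
K_{j,s}(x,y)=\E\big[G_{j,s}(Q[x])\,G_{j,s}(Q[y])\big],
\]
where $x$ and $y$ are proxies for $C_j$. The algorithm never evaluates $H_{j,s}$.

\begin{algorithm}[ht]
\caption{Reduce $\E F(Q)$ to a short list of proxies.}\label{alg:sweep}
\begin{algorithmic}[1]
\STATE Set $\delta=\eps/(NW)$. Let $X_0$ consist of the empty proxy.
\FOR{$j=1$ \textbf{to} $m$}
\STATE List the distribution $\lambda$ of the update to $C_j$ of a uniform member of $X_{j-1}$.
\STATE For all listed $x,y$, compute $\frac1W\sum_sK_{j,s}(x,y)$ within $\delta^2/16$.
\STATE Apply Lemma~\ref{lem:greedy} to these numbers and $\lambda$, and let $X_j$ be the selected proxies.
\ENDFOR
\STATE Return $X_m$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:sweep}
Algorithm~\ref{alg:sweep} returns a list $X_m$ of $O(N^2W^2/\eps^2)$ proxies for $C_m$ with
\[
\Big|\E F(Q)-\frac1{|X_m|}\sum_{x\in X_m}\E F(Q[x])\Big|\le\eps.
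\]
It asks for polynomially many correlations, each within $\eps^2/(16N^2W^2)$. Its remaining work is polynomial in the size of $\cP$, in $W$ and in $1/\eps$.
\end{lemma}
\begin{proof}
Let $\phi_j$ be the average of $\E F(Q[x])$ over $x\in X_j$, so that $\phi_0=\E F(Q)$. Fix a round $j$. By~\eqref{eq:law},
\[
\phi_{j-1}=\sum_x\lambda_x\,\E F(Q[x]).
\]
Consider functions of pairs $(s,Q)$, with the inner product $\langle h,h'\rangle=\frac1W\sum_s\E[h(s,Q)h'(s,Q)]$. Define
\[
h_x(s,Q)=G_{j,s}(Q[x]),\qquad z(s,Q)=H_{j,s}(Q).
\]
These vectors have norm at most $1$, and line 4 approximates $\langle h_x,h_y\rangle$. Since $Q[x]\setminus C_j=Q\setminus C_j$, we have $H_{j,s}(Q[x])=H_{j,s}(Q)$. Therefore $\E F(Q[x])=W\langle h_x,z\rangle$, with the same vector $z$ for every $x$. By Cauchy--Schwarz and Lemma~\ref{lem:greedy},
\[
|\phi_j-\phi_{j-1}|\le W\,\Big\|\frac1{|X_j|}\sum_{x\in X_j}h_x-\sum_x\lambda_xh_x\Big\|\le W\delta.
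\]
There are $m\le N$ rounds, so the total error is at most $\eps$.

Line 3 lists at most $N|X_{j-1}|$ proxies, which bounds the work. Each list $X_j$ is weighted uniformly, so bit lengths do not accumulate between rounds.
\end{proof}

\subsection{Polynomial Time Algorithm}

We now prove Theorem~\ref{thm:main}. In each of three cases we give a sweep whose correlations are simpler instances of the same problem. We run Algorithm~\ref{alg:sweep} with error $\eps/2$, compute the correlations recursively, and evaluate each $\E F(Q[x])$ for $x\in X_m$ within $\eps/2$.

\paragraph{Removing forbidden sets.}
Suppose $\beta\ge1$, and let $F(Q)=A(Q)\cdot\one[Q\text{ avoids }\cD]$. Take $C_j=P_1\cup\dots\cup P_j$, and use a decomposition with one term. Let $H_j$ indicate that $Q$ avoids the members of $\cD$ disjoint from $C_j$. Let $G_j$ be $A$ times the indicator that $Q$ avoids the remaining members.

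A proxy for $C_j$ fixes the first $j$ points. Hence
\[
G_j(Q[x])\,G_j(Q[y])=A(Q[x])\,A(Q[y])\cdot\one[Q\text{ avoids }\cD'],
\]
where $\cD'$ consists of the sets $D\setminus C_j$ with $D\in\cD$ for which $D\cap C_j$ is nonempty and contained in $x$ or in $y$. These sets have size at most $\beta-1$. By Lemma~\ref{lem:square}, $A(Q[x])A(Q[y])$ is a $\rho$-scan. So each correlation is an instance with parameters $(\rho,\beta-1)$. At the end, $Q[x]=x$ is constant and we evaluate $F(x)$ directly.

When $\beta=0$, either $\cD=\{\emptyset\}$ and the answer is $0$, or $\cD$ is empty. It remains to estimate $\E A(Q)$.

\paragraph{Removing reads of locations.}
Mark each location as \emph{ordinary} or \emph{special}. A scan has \emph{type $(\rho,\sigma)$} if each ordinary location is read at most $\rho$ times, and the special locations of each $P_i$ are read at most $\sigma$ times \emph{in total}. Initially all locations are ordinary, and the type is $(\rho,0)$.

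Suppose $A$ has type $(\rho,\sigma)$ with $\rho\ge1$. Sort the ordinary locations by the step at which they are last read, taking step $0$ for unread locations. Let $C_j$ consist of the first $j$ of them, and let $\tau$ be the last step that reads the $j$th. Cut the scan after step $\tau$:
\[
G_{j,s}=\big(M_1(b_1)\cdots M_\tau(b_\tau)\big)_{1,s},\qquad
H_{j,s}=\big(M_{\tau+1}(b_{\tau+1})\cdots M_T(b_T)\big)_{s,1}.
\]
An empty product equals $1$, and we pad with zero terms if there are fewer than $W$. The second factor reads no location of $C_j$, so this is a sweep of $A$.

If $\tau\ge1$, every ordinary location outside $C_j$ has its last read after step $\tau$. So the scan $G_{j,s}$ reads it at most $\rho-1$ times, and this is also true if $\tau=0$. Declare each new location $*_i$ special. By Lemma~\ref{lem:square} it is read at most $2\rho$ times in $G_{j,s}(Q[x])\,G_{j,s}(Q[y])$, however many locations it replaces. Hence each correlation is the expectation of a scan of type
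\[
(\rho-1,\ \sigma+2\rho).
\]
At the end all ordinary locations have been merged, and $A(Q[x])$ has type $(0,\sigma+\rho)$.

\paragraph{Removing reads of points.}
Suppose $A$ has type $(0,\sigma)$ with $\sigma\ge1$. Then each point is read at most $\sigma$ times in total. Sort the points by the last step that reads one of their locations, again taking step $0$ for unread points. Let $C_j$ be the union of the first $j$ of them, and cut $A$ as above after the last read of the $j$th.

The scan $G_{j,s}$ reads each later point at most $\sigma-1$ times. By Lemma~\ref{lem:square}, the merged points are not read in a correlation. Hence each correlation is the expectation of a scan of type $(0,\sigma-1)$. At the end, $A(Q[x])=A(x)$ is evaluated directly. Finally, a scan of type $(0,0)$ has only idle steps, and we multiply its matrices.

\paragraph{Running time.}
Along any branch of the recursion, the first case occurs at most $\beta$ times and the second at most $\rho$ times. The parameter $\sigma$ never exceeds $2\rho+2(\rho-1)+\dots+2=\rho(\rho+1)$, which bounds the number of occurrences of the third case. So the depth is $O(\rho^2+\beta)$.

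In a recursive call, $N$, $T$ and $|\cD|$ do not increase, and the width is at most squared. The weights are sums of the original weights, and each matrix entry is a product of at most two old entries. We round each returned estimate to logarithmically many bits, at the cost of a constant factor in the accuracy requested. Thus the number of calls, their sizes and their inverse accuracies are bounded by one fixed polynomial in the size and inverse accuracy of the calling instance. Composing this polynomial $O(\rho^2+\beta)$ times proves Theorem~\ref{thm:main}.\qed

\section{Quantizations on Indecisive Point Sets}

A scan statistic may take exponentially many values, so a scan cannot store its running total. We can nevertheless approximate its distribution. We state the result, give examples, and prove it at the end of the section.

\begin{theorem}\label{thm:quant}
Fix $\rho$, $\beta$ and $\kappa$. Let each of $f_1,\dots,f_\kappa$ be a $\rho$-scan statistic or a $\beta$-wise statistic. For any thresholds $r_1,\dots,r_\kappa$ we can estimate
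\[
\Pr[f_1(Q)\le r_1,\ \dots,\ f_\kappa(Q)\le r_\kappa]
\]
in polynomial time. For a single such statistic we can construct an $\eps$-quantization of size $O(1/\eps)$ in polynomial time.
\end{theorem}

\paragraph{Convex hull.}
Let the positions lie in the plane, and let $c(p,q)$ be an integer for each ordered pair of distinct positions. Let $f_c(Q)$ be the sum of $c(p,q)$ over the counterclockwise edges $pq$ of the convex hull of $Q$. A segment has two edges, and a point or the empty set has none. The following scan mirrors the usual dynamic programs over convex chains~\cite{EORW,PL}.

\begin{lemma}\label{lem:hull}
The function $f_c$ is a $1$-scan statistic of width $O(N^4)$.
\end{lemma}
\begin{proof}
For some integer $\gamma\in[0,N^2]$, the shear $(x,y)\mapsto(x+\gamma y,y)$ gives distinct positions distinct abscissas. Apply it, and number the positions $q_1,q_2,\dots$ from left to right. We read all locations at one position consecutively, using one extra bit to learn whether the position is occupied.

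The scan for the upper hull has the states \textsf{start}, \textsf{done}, and $(a,b)$ for $a<b$. At position $q_t$ it acts as follows.
\begin{itemize}
\item In \textsf{start}, it stays if $q_t$ is empty. Otherwise it moves to \textsf{done}, or to any $(t,b)$ with $b>t$.
\item In $(a,b)$ with $t<b$, it stays, provided $q_t$ is empty or lies on or below the segment $q_aq_b$.
\item In $(a,t)$, it requires $q_t$ to be occupied. It then moves to \textsf{done}, or to any $(t,b)$ with $b>t$ such that $q_aq_tq_b$ is a strict right turn.
\item In \textsf{done}, it requires $q_t$ to be empty.
\end{itemize}
A final idle step joins \textsf{start} and \textsf{done} to the sink.

If no position is occupied, the only run stays in \textsf{start}. Otherwise a run describes a strictly concave chain of occupied positions, from the leftmost to the rightmost, with no occupied position above it. The upper hull is the only such chain. So there is exactly one run, and we charge $c(q_b,q_a)$ when it enters state $(a,b)$. The lower hull is symmetric, with charge $c(q_a,q_b)$. We run the two scans in parallel and add their costs.
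\end{proof}

Scale the coordinates to integers. With $c(p,q)=\det(p,q)$, the function $f_c$ is twice the area. With $c=1$ it counts the edges. Every edge has length at least $1$, so rounding the lengths down to multiples of $2^{-b}\le\alpha$ changes the perimeter by a factor in $[1-\alpha,1]$.

\begin{corollary}\label{cor:hull}
For planar indecisive points with any number of locations, we can construct in polynomial time $\eps$-quantizations of size $O(1/\eps)$ for the area of the convex hull and for its number of edges. The same holds for a statistic that is always within a factor $1-\alpha$ of the perimeter, in time also polynomial in $\log(1/\alpha)$.
\end{corollary}

The error $\alpha$ is needed only because comparing a sum of square roots with an integer is not known to take polynomial time, even without uncertainty. The dependence on $1/\eps$ cannot be improved to a polynomial in $\log(1/\eps)$ unless $\mathrm{FP}=\#\mathrm{P}$, by the hardness result of~\cite{PL}.

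\paragraph{Diameter.}
The diameter is a $2$-wise statistic, and so is the negative of the closest-pair distance. In Euclidean space we may use squared distances. The objective of an LP-type problem of combinatorial dimension $\beta$ is $\beta$-wise, by monotonicity and the existence of a basis.

\begin{corollary}
For indecisive points in a Euclidean space of any dimension, or in any explicitly given finite metric, we can construct $\eps$-quantizations of the diameter and of the closest-pair distance in polynomial time.
\end{corollary}

By Theorem~\ref{thm:quant} we can also estimate, for instance, the joint distribution of the area, the diameter and the smallest enclosing disk radius of planar points.

\paragraph{Other sweeps.}
The number of maximal points in the plane is a $1$-scan statistic: sweep from right to left and remember the highest point seen. So is the length covered by indecisive intervals: sort by left endpoint and remember the largest right endpoint seen. So are the maximum load and any integer sum $\sum_jc_j(\ell_j)$, where $\ell_j$ is the load of bin $j$ after independent balls with arbitrary distributions are thrown into any number of bins.

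\paragraph{Width and enclosing rectangles.}
These measures are found by rotating calipers~\cite{Tou}, which touch several sides of the hull at once. We handle them by storing the few points that the calipers are likely to touch.

\begin{theorem}\label{thm:width}
Suppose every location other than the dummies has weight at least $w_0$. We can construct $\eps$-quantizations of the planar width, and of the least area and the least perimeter of an enclosing rectangle, in time $(N/\eps)^{O(\log(2/w_0))}$ times a polynomial in the input size.
\end{theorem}
\begin{proof}
Call a direction \emph{generic} if it is not orthogonal to a segment between two distinct positions. Cut the first quadrant of directions into $T=O(N^2)$ open arcs $I_1,\dots,I_T$, in counterclockwise order, so that for $j=0,1,2,3$ the rotation $I_{\tau,j}$ of $I_\tau$ by $j\pi/2$ contains only generic directions. Each $I_{\tau,j}$ orders the non-dummy locations from most to least extreme, with coincident locations ordered by label.

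The infimum of the measure over the orientations in $I_\tau$ is determined by the four extreme points of $Q$. It is an algebraic number of bounded degree, computable in polynomial time. The statistic $f$ is the least of these $T$ numbers, and we set $f=0$ if all points are absent. So $f$ has polynomially many candidate values. For $r\ge0$, the event $f>r$ is a conjunction of one condition on the four extreme points for each $\tau$. It suffices to estimate the probability of this event, since the last paragraph of this section then gives the quantization.

Let $L=\lceil\ln(10T/\eps)\rceil$. The \emph{depth} of a location in a generic direction is the total weight of the locations before it. Let $S_{\tau,j}$ be the set of locations of depth less than $L$ in $I_{\tau,j}$. Either this set contains all non-dummy locations, or it has weight at least $L$ and $Q$ misses it with probability at most $e^{-L}$. Let $U_\tau$ be the set of locations that lie in some $S_{\tau',j'}$ with $\tau'\le\tau$ and in some $S_{\tau'',j''}$ with $\tau''\ge\tau$.

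We claim that $w(U_\tau)\le24L$. Suppose that a generic direction lies on the shorter arc between two non-opposite generic directions. A location before $v$ in the middle direction is before $v$ in one of the outer two. So the depth of $v$ in the middle direction is at most the sum of its other two depths. Now let $v\in U_\tau$. If $j'=j''$, then $v$ has depth less than $2L$ in $I_{\tau,j'}$. Otherwise choose non-opposite directions in $I_{\tau',j'}$ and $I_{\tau'',j''}$. The shorter arc between them, traversed counterclockwise, enters a new quadrant. So it meets some $I_{1,j}$, where $v$ then has depth less than $2L$. In each of these eight orders, the locations of depth less than $2L$ weigh at most $2L+1\le3L$. This proves the claim.

Each location belongs to $U_\tau$ for an interval of values of $\tau$. Our scan goes through $\tau=1,\dots,T$ and stores $Q\cap U_\tau$. It reads a location when it enters and forgets it when it leaves. It rejects if more than $144L$ locations are stored, if $Q$ misses some $S_{\tau,j}$, or if the condition for $\tau$ fails. The last two tests are possible because $S_{\tau,j}\subseteq U_\tau$.

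The size of $Q\cap U_\tau$ is a sum of independent indicators with mean at most $24L$. By the Chernoff bound it exceeds $144L$ with probability at most $2^{-144L}$. So the scan misjudges the event $f>r$ with probability at most $5Te^{-L}\le\eps/2$. Since $|U_\tau|\le24L/w_0$, the number of sets that can be stored is at most
\[
w_0^{-144L}(1+w_0)^{|U_\tau|}\le w_0^{-144L}e^{24L}=(N/\eps)^{O(\log(2/w_0))}.
\]
This is a $1$-scan, and we apply Theorem~\ref{thm:main} with error $\eps/2$.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:quant}.}
For a $\beta$-wise statistic, $f\le r$ says that $Q$ avoids the sets $S$ with $g(S)>r$. Collect these sets, over all the $\beta$-wise statistics, into one family $\cD$.

For each scan statistic, Lemma~\ref{lem:threshold} in the appendix approximates $\one[f\le r]$ pointwise within $\eps/(4\kappa)$ by a scaled sum of polynomially many $\rho$-scans. The product of these approximations has pointwise error at most $e^{\eps/4}-1\le\eps/2$. It expands into polynomially many $\kappa\rho$-scans, with coefficients in $[0,1]$. Apply Theorem~\ref{thm:main} to each of them together with $\cD$, with error $\eps/2$ divided by the number of terms. This proves the first statement.

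For the quantization, the values of $f$ lie in a known ordered set: an interval of integers of polynomial bit length, or the entries of a table. Add one element below this set. Let $\Psi$ be the distribution function of $f$, and let $\tilde\Psi$ be our estimate with error $\eps/4$, set to $0$ at the bottom and to $1$ at the top. Put $m=\lceil4/\eps\rceil$. For $j=1,\dots,m$, binary search finds consecutive elements $z_j^-<z_j$ with
\[
\tilde\Psi(z_j^-)<j/m\le\tilde\Psi(z_j).
\]
This does not require $\tilde\Psi$ to be monotone. If $z_j\le r$, then $j/m\le\Psi(r)+\eps/4$. If $z_j>r$, then $j/m>\Psi(r)-\eps/4$. So the fraction of the $z_j$ that are at most $r$ is within $\eps/4+1/m\le\eps$ of $\Psi(r)$.\qed

\section{Deterministic Algorithms on Uncertain Points and Random Orders}\label{sec:uncertain}

Both applications in this section need polynomially many locations per point.

\paragraph{Gaussian points.}
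Let the $i$th point be $m_i+B_iZ_i$. Here $m_i$ is a rational vector, $B_i$ is a rational $2\times2$ matrix, and the $Z_i$ are independent standard Gaussian vectors. We discretize one variable at a time, as in \cite[Section 5]{JLP}.

\begin{corollary}
For planar Gaussian points we can construct $\eps$-quantizations of the hull area and of the diameter in polynomial time.
\end{corollary}
\begin{proof}
Fix all points but one. The diameter is a convex function of the remaining point $p$. So is the area: it is the area of the hull of the others plus, for each edge of that hull, the positive part of an affine function of $p$. Hence, if all but one of the $2n$ Gaussian coordinates are fixed, the event $f\le r$ confines the last one to an interval.

Let $g=\lceil8n/\eps\rceil$, and let $\Phi$ be the standard normal distribution function. By numerical bisection, find rationals $z_1,\dots,z_g$ with $(j-1)/g\le\Phi(z_j)\le j/g$. The uniform distribution on these numbers gives every interval its Gaussian probability within $2/g$. Replacing the $2n$ coordinates one after another therefore changes $\Pr[f\le r]$ by at most $4n/g\le\eps/2$. The result is a set of indecisive points with $k=g^2$. Apply Theorem~\ref{thm:quant} with error $\eps/2$.
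\end{proof}

\paragraph{Random orders.}
Sorting independent keys produces a random permutation, so Theorem~\ref{thm:main} also applies to algorithms on randomly ordered input.

\begin{corollary}
Fix $\rho$. Given the transition tables of an algorithm that makes $\rho$ passes over $n$ items in one uniformly random order, we can estimate its acceptance probability in polynomial time. Given an integer matrix $c$, we can construct in polynomial time an $\eps$-quantization of $\sum_ic(i,\pi(i))$, for a uniformly random permutation $\pi$.
\end{corollary}
\begin{proof}
Give item $i$ the equally likely locations $(i,1),\dots,(i,k)$, where $k=\lceil n^2/\eps\rceil$. Read the locations in order of their second coordinate, breaking ties by the first. The chosen second coordinates are distinct with probability at least $1-\eps/2$, and conditioned on this the order is uniform. The algorithm becomes a $\rho$-scan. The sum becomes a $1$-scan statistic whose state counts the items seen. Apply Theorems~\ref{thm:main} and~\ref{thm:quant} with error $\eps/2$.
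\end{proof}

\section{Conclusions}

We have shown that a constant number of small-memory sweeps over indecisive points can be analyzed in deterministic polynomial time. In particular, neither the exponential size of the distribution of the hull area nor the \#P-hardness of the diameter prevents a deterministic fully polynomial approximation.

Three limitations remain. First, the degrees of our polynomials are large, and sampling is still the practical method. Second, for the width and for enclosing rectangles our bound is polynomial only when the weights are bounded below; for $k$ equally likely locations it is $(N/\eps)^{O(\log 2k)}$. Third, our scan for the hull is planar. We do not know whether the distribution of the volume of the convex hull in three dimensions has a deterministic fully polynomial approximation.

\appendix
\section{Comparing Large Costs}

A comparison of large sums can be reduced to equality tests, and these to tests modulo small primes. The method comes from threshold circuits~\cite{GHR,Hof,HP}. We include a proof of the version for scans.

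\begin{lemma}\label{lem:threshold}
Given a $\rho$-scan statistic $f$ and an integer $r$, we can construct in polynomial time an integer $K\ge1$ and $\rho$-scans $A_1,\dots,A_J$ such that, for every support $Q$,
\[
\Big|\one[f(Q)\le r]-\frac1K\sum_{l=1}^JA_l(Q)\Big|\le\eps.
\]
\end{lemma}
\begin{proof}
Every run has exactly $T$ edges. By negating all costs and adding a common constant, we may assume that the costs $c(e)$ are nonnegative and that the event is $f\ge R$. If $R\le0$, the constant scan $1$ suffices. Otherwise choose $B\ge1$ with $R\le2^B$ and all $c(e)<2^B$. For $0\le j\le B$ define
\[
g_j(Q)=\sum_{e\text{ in the run on }Q}\lfloor c(e)/2^j\rfloor-\lceil R/2^j\rceil.
\]
Then $g_0=f-R$ and $g_B=-1$, and $0\le g_j-2g_{j+1}\le T+1$ for $j<B$.

So the indices $j$ with $g_j\ge0$ form an initial segment, which is nonempty exactly when $f\ge R$. Its last element is the unique $j$ with $g_j\ge0>g_{j+1}$. For this $j$, the same inequality gives $g_j\le T$ and $g_{j+1}\ge-T$. Therefore
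\[
\one[f\ge R]=\sum_{j=0}^{B-1}\ \sum_{a=0}^{T}\ \sum_{b=-T}^{-1}\one[g_j=a\text{ and }g_{j+1}=b].
\]
This sum has $D=BT(T+1)$ terms.

For a prime $p$, replace the two equations of a term by congruences modulo $p$. The resulting condition is computed by an unambiguous $\rho$-scan, obtained from the scan for $f$ by storing two residues in the state. A true term remains true for every $p$. A false term becomes true only if $p$ divides a certain nonzero integer of absolute value at most $(2T+1)2^B$. This happens for at most $B'=B+\lceil\log_2(2T+1)\rceil$ primes.

Take these scans for all $D$ terms and for the first $K=\lceil DB'/\eps\rceil$ primes. The error is at most $DB'/K\le\eps$. The primes are $O(K\log K)$, so all the scans have polynomial width.
\end{proof}

\end{document}
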